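\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=2cm]{geometry}
\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}{\bf Lemma}
\newcommand{\PT}{\mathcal{PT}}
\newcommand{\Z}{\mathbb{Z}}

\title{\bf Sharp growth rates in the coupled pendula chain \\ with parametric $\PT$-symmetric driving}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Hamiltonian $\PT$-symmetric discrete nonlinear Schr\"odinger system for an infinite chain of parametrically driven pendula pairs. Its $\ell^2$ norm is known to stay bounded under certain stability constraints and has been observed numerically to diverge without them. We determine the maximal growth of this norm, up to constant factors and for data of any size, throughout the instability interval. The growth is exponential with the linear rate inside the interval, linear in time at one endpoint, and quadratic at the other. Generic solutions are unbounded and obey no bound of smaller order. Below the interval, and for exponentially localized data at any detuning, the norm grows at most like the square root of time. We also find the generic growth exponent for the original Newton's equations.
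\end{abstract}

\section{Introduction}

Chains of pendula are a standard setting for the interplay of nonlinearity, discreteness and external forcing \cite{BK}. Near a parametric resonance, their small oscillations are described by discrete nonlinear Schr\"odinger (dNLS) equations. For pendula hung in pairs on modulated strings, these equations are both Hamiltonian and symmetric under parity and time reversal ($\PT$) \cite{BPD,CP1,CP2}.

The drive destroys conservation of the $\ell^2$ norm, and it is natural to ask how fast this norm can grow. For finite non-Hamiltonian $\PT$-symmetric chains, sharp exponential rates were found in \cite{KPT}. For the Hamiltonian chain with diffusive couplings, the question was studied by Destyl, Nuiro, Pelinovsky and Poullet \cite{DNPP}. In terms of the detuning $\Omega$, the drive $\gamma>0$ and the coupling $\epsilon>0$, they proved that all solutions are bounded if $\Omega>2\gamma+4\epsilon$ and that small solutions are bounded if $\Omega<-2\gamma$. In the other cases they obtained the Gronwall bound $O(e^{2\gamma\tau})$, and they conjectured from simulations that the norm diverges on the infinite lattice. We know of no later improvement of this bound and of no proof that an unbounded solution exists. The polynomial bounds in \cite{DSS,Vu} concern local norms for the undriven equation.

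The purpose of this work is to find the true order of growth. Put
\begin{equation}\label{lambda}
d:={\rm dist}(\Omega,[0,4\epsilon]),\qquad \lambda:=\sqrt{4\gamma^2-d^2}\quad\mbox{if } d\le 2\gamma,
\end{equation}
and
\begin{equation}\label{G}
G(\tau):=\left\{\begin{array}{ll}
1, & \Omega>2\gamma+4\epsilon,\\
1+\tau, & \Omega=2\gamma+4\epsilon,\\
e^{\lambda\tau}, & -2\gamma<\Omega<2\gamma+4\epsilon,\\
(1+\tau)^2, & \Omega=-2\gamma,\\
(1+\tau)^{1/2}, & \Omega<-2\gamma.
\end{array}\right.
\end{equation}
We prove that the $\ell^2$ norm of every solution is $O(G(\tau))$ and that this order is optimal for every $\Omega\ge-2\gamma$. For $\Omega\in[-2\gamma,2\gamma+4\epsilon]$, solutions with generic data (in the sense of Baire) are unbounded. Hence neither constraint on $\Omega$ in \cite{DNPP} can be relaxed, even to include its endpoint. The quadratic rate at $\Omega=-2\gamma$ is a nonlinear effect, since the linearized flow grows at most linearly there. The upper bound was known for $\Omega>2\gamma+4\epsilon$ and for $\Omega\in[0,4\epsilon]$, where $\lambda=2\gamma$.

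The upper bounds are obtained by counting excited pendula. They rely on a propagation estimate of the kind that goes back to \cite{MPPT}, here with a speed independent of the amplitude. Localization by approximately finite speed is also used in \cite{DSS}. The passage from finite-time growth to generic unbounded orbits by Baire's theorem follows Hani \cite{Hani}.

The model is recalled in Section 2, and solutions near the zero equilibrium are examined in Section 3. Upper bounds are proved in Section 4 and lower bounds in Section 5, which also treats localized data. Newton's equations are considered in Section 6. The remaining open questions are listed in Section 7.

\section{The $\PT$-symmetric dNLS model}

The angles $(x_n,y_n)$, $n\in\Z$, of the pendula satisfy
\begin{equation}\label{Newton}
\left\{\begin{array}{l}
\ddot x_n+\sin x_n=\epsilon\mu^2(\Delta x)_n+D(t)(y_n-x_n),\\
\ddot y_n+\sin y_n=\epsilon\mu^2(\Delta y)_n+D(t)(x_n-y_n),
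\end{array}\right.
\end{equation}
where $(\Delta x)_n=x_{n+1}-2x_n+x_{n-1}$, $D(t)=2\gamma\mu^2\cos(2\omega t)$ and $\omega^2=1+\mu^2\Omega$. For small $\mu$, the amplitude equations in the slow time $\tau=\frac12\mu^2t$ are \cite{DNPP}
\begin{equation}\label{dNLS}
\left\{\begin{array}{l}
iA_n'=\epsilon(\Delta A)_n+\Omega A_n+\gamma(\bar B_n-\bar A_n)+\frac12|A_n|^2A_n,\\[2pt]
iB_n'=\epsilon(\Delta B)_n+\Omega B_n+\gamma(\bar A_n-\bar B_n)+\frac12|B_n|^2B_n.
\end{array}\right.
\end{equation}
The system is reversible, so we take $\tau\ge0$. We write $U_n=(A_n,B_n)\in\mathbb C^2$ and $(\nabla U)_n=U_{n+1}-U_n$, and we denote the $\ell^2$ and $\ell^\infty$ norms by $\|\cdot\|$ and $\|\cdot\|_\infty$. Positive constants $c,C$ depend only on $\Omega,\gamma,\epsilon$, unless stated otherwise.

Introduce a complex sequence $s$ and real sequences $p,q$ by
$$
s=\frac{A+B}{\sqrt2},\qquad p+iq=\frac{A-B}{\sqrt2},
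$$
so that $|U_n|^2=|s_n|^2+p_n^2+q_n^2$. The conserved energy is $H=Q+P$, where
\begin{equation}\label{energy}
Q=\Omega\|U\|^2-\epsilon\|\nabla U\|^2-2\gamma(\|p\|^2-\|q\|^2),\qquad
P=\frac14\sum_{n\in\Z}(|A_n|^4+|B_n|^4).
\end{equation}
The linearized flow conserves $Q$. Both flows satisfy
\begin{equation}\label{balance}
\frac{d}{d\tau}\|U\|^2=8\gamma\langle p,q\rangle\le4\gamma\|U\|^2.
\end{equation}
In particular, synchronized solutions ($A=B$) have constant norm. We use three results of \cite{DNPP}, namely Lemma 2 and Theorems 1 and 2 of its arXiv version.
\begin{itemize}
\item[(K1)] System (\ref{dNLS}) has a unique global solution for each datum in $\ell^2$, and it depends continuously on the datum.
\item[(K2)] If $\Omega>2\gamma+4\epsilon$, then $(\Omega-2\gamma-4\epsilon)\|U(\tau)\|^2\le H$.
\item[(K3)] If $\Omega<-2\gamma$ and $\|U(0)\|$ is sufficiently small, then $\|U(\tau)\|\le C\|U(0)\|$ for all $\tau$.
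\end{itemize}

\section{Growth near zero equilibrium}

In the linearized system, the Fourier transform of $s$ has constant modulus, while that of $(p,q)$ evolves with the generator
$$
L(\theta)=\left[\begin{matrix}0&2\gamma+k\\2\gamma-k&0\end{matrix}\right],\qquad
k=k(\theta):=\Omega-4\epsilon\sin^2(\theta/2).
$$
Since $L^2=\nu^2I$ with $\nu^2:=4\gamma^2-k^2$, we have
\begin{equation}\label{exp}
e^{\tau L}=\cosh(\nu\tau)I+\nu^{-1}\sinh(\nu\tau)L.
\end{equation}
Note that $\min|k|=d$. If $-2\gamma<\Omega<2\gamma+4\epsilon$, then $\max\nu^2=\lambda^2>0$ and
\begin{equation}\label{linear}
\sup_\theta|e^{\tau L(\theta)}|\le Ce^{\lambda\tau}.
\end{equation}
At the two endpoints $\nu^2\le0$, and the bound becomes $C(1+\tau)$.

The first lemma constructs spatially extended nonlinear solutions that are amplified by the factor $G$.

\begin{lemma}\label{lem-ref}
Let $-2\gamma\le\Omega\le2\gamma+4\epsilon$. For every large $T$, there is a solution $V\in C^1([0,T],\ell^\infty)$ of (\ref{dNLS}) such that $\|V(\tau)\|_\infty\le1$ on $[0,T]$, $\|V(0)\|_\infty\le\alpha$, and
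\begin{equation}\label{ref}
|V_n(\tau)|+|V_{n+1}(\tau)|\ge c\,\alpha\,G(\tau),\qquad n\in\Z,
\end{equation}
at $\tau=T$. At the endpoints, $\alpha$ is a fixed multiple of $T^{-2}$. In the open interval, $\alpha$ is a fixed multiple of $e^{-\lambda T}$ and (\ref{ref}) holds for all $\tau\in[0,T]$.
\end{lemma}

\begin{proof}
Let $\Omega$ lie in the open interval. Choose $\theta_0\in[0,\pi]$ with $|k(\theta_0)|=d$, and a real unit eigenvector $(e_1,e_2)$ of $L(\theta_0)$ for the eigenvalue $\lambda$. We seek $A_n=-B_n=f(\tau,n\theta_0)$, with $f(\tau,\cdot)$ in the Banach algebra $\mathcal A$ of absolutely convergent Fourier series. Under the linearized flow, the $m$-th coefficient of $({\rm Re}f,{\rm Im}f)$ evolves with the generator $L(m\theta_0)$. By (\ref{linear}), this flow has norm at most $Ce^{\lambda\tau}$ on $\mathcal A$.

Take $f(0)=\beta\phi$ with $\phi(\xi)=(e_1+ie_2)\cos\xi$ and $\beta=\eta e^{-\lambda T}$. As long as $\|f\|_{\mathcal A}\le2\beta e^{\lambda\tau}$ and $\tau\le T$, Duhamel's formula gives
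$$
\|f(\tau)-\beta e^{\lambda\tau}\phi\|_{\mathcal A}\le C(\beta e^{\lambda\tau})^3\le C\eta^2\beta e^{\lambda\tau}.
$$
For a small fixed $\eta$, this estimate therefore holds on $[0,T]$. It implies (\ref{ref}), because $|\cos n\theta_0|+|\cos(n+1)\theta_0|$ is at least $\sin\theta_0$ if $0<\theta_0<\pi$ and equals $2$ otherwise.

Let $\Omega=2\gamma+4\epsilon$. Substituting $A_n=-B_n=(-1)^n(u+iv)$ and writing $r^2=u^2+v^2$, we obtain
$$
u'=(4\gamma+\tfrac12r^2)v,\qquad v'=-\tfrac12r^2u.
$$
Start from $(u,v)=(0,\beta)$ with $\beta=\eta T^{-2}$. As long as $\beta/2\le v\le2\beta$, $r\le\frac12$ and $\tau\le T$, we have $2\gamma\beta\tau\le u\le C\beta\tau$. Hence $r\le C\beta T$ and $|v-\beta|\le C\beta^3T^4=C\eta^2\beta$. For small $\eta$ these bounds persist on $[0,T]$, and $u(T)\ge2\gamma\beta T$.

Let $\Omega=-2\gamma$. Substituting $A_n=-B_n=u+iv$, we obtain
$$
u'=\tfrac12r^2v,\qquad v'=(4\gamma-\tfrac12r^2)u,
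$$
with the first integral $16\gamma u^2-r^4$. Put $r_0^2=\min\{\gamma,\frac12\}$ and start from $(\beta,0)$ with $0<\beta<r_0$. While $r\le r_0$, both $u$ and $v$ increase. The first integral is positive, so $u\ge\max\{\beta,v^2/(4\sqrt\gamma)\}$ and $v'\ge c(\beta+v^2)$. Thus $r$ reaches $r_0$ at a first time $T(\beta)\le C\beta^{-1/2}$. This time is continuous in $\beta$, since $rr'=4\gamma uv>0$ there, and it tends to infinity as $\beta\to0$. Every large $T$ is therefore equal to $T(\beta)$ for some $\beta\le CT^{-2}$, and then $|V_n(T)|=\sqrt2\,r_0$.
\end{proof}

The next lemma quantifies how small a datum must be in order to remain small up to a given time.

\begin{lemma}\label{lem-small}
Let $\Omega\le-2\gamma$ and $T\ge1$. Every solution of (\ref{dNLS}) with $\|V(0)\|^2\le\delta$ satisfies $\|V(\tau)\|_\infty\le1$ and $\|V(\tau)\|\le\Gamma\|V(0)\|$ on $[0,T]$, where
$$
(\delta,\Gamma)=(c,C)\quad\mbox{if }\Omega<-2\gamma,\qquad(\delta,\Gamma)=(cT^{-3},CT)\quad\mbox{if }\Omega=-2\gamma.
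$$
\end{lemma}

\begin{proof}
The first case is (K3). If $\Omega=-2\gamma$, consider
$$
E:=-Q(V)+T^{-2}\|V\|^2=2\gamma\|s\|^2+4\gamma\|p\|^2+\epsilon\|\nabla V\|^2+T^{-2}\|V\|^2.
$$
Conservation of $H$ and (\ref{balance}) give $(E-P)'=8\gamma T^{-2}\langle p,q\rangle\le CT^{-1}E$. Moreover,
$$
\|V\|_\infty^2\le2\|V\|\,\|\nabla V\|\le CTE,\qquad P\le\|V\|_\infty^2\|V\|^2\le CT^3E^2.
$$
As long as $T^3E$ is below a small constant, we have $P\le E/2$, and Gronwall's inequality for $E-P$ yields $E(\tau)\le CE(0)\le C\|V(0)\|^2$ for $\tau\le T$. If $T^3\|V(0)\|^2$ is small enough, this holds on all of $[0,T]$ by continuity, and both bounds follow.
\end{proof}

\section{Nonlinear bounds for coupled pendula}

Although $H$ is not coercive, it prevents a few pendula from carrying a large norm.

\begin{lemma}\label{lem-count}
For every $U\in\ell^2$ and every finite set $S\subset\Z$,
$$
\|U\|^2\le C\Big(\sum_{n\notin S}|U_n|^2+\#S+|H(U)|\Big).
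$$
\end{lemma}

\begin{proof}
With $b=|\Omega|+4\epsilon+2\gamma$, we have $\sum|U_n|^4\le8P\le8|H|+8b\|U\|^2$. Summing $|U_n|^2\le|U_n|^4/(16b)+4b$ over $S$ gives
$$
\sum_{n\in S}|U_n|^2\le\frac{|H|}{2b}+\frac12\|U\|^2+4b\,\#S.
$$
It remains to add the sum over $n\notin S$ and absorb $\frac12\|U\|^2$.
\end{proof}

To locate the excited pendula, we compare $U$ with a reference solution of small amplitude, which is allowed to jump. No bound on $U$ enters the following estimate.

\begin{lemma}\label{lem-cone}
There is $\kappa=\kappa(\Omega,\gamma,\epsilon)>0$ with the following property. Let $U$ be an $\ell^2$ solution of (\ref{dNLS}). Let $V$ be right-continuous with $\|V(\tau)\|_\infty\le1$ on $[0,T]$, and let it solve (\ref{dNLS}) in $\ell^\infty$ apart from jumps $J_j$ at finitely many times $\tau_j>0$, $j\ge1$. Put $\tau_0=0$ and $J_0=V(0)-U(0)$. Then
\begin{equation}\label{cone}
|U_n(\tau)-V_n(\tau)|\le2\sum_{\tau_j\le\tau}\sum_{m\in\Z}e^{\kappa(\tau-\tau_j)-|n-m|}\,|J_{j,m}|,\qquad\tau\in[0,T].
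\end{equation}
\end{lemma}

\begin{proof}
Define
$$
\zeta_n:=\max\{|U_n-V_n|,\ 2|U_n|-3\}.
$$
Since $|V_n|\le1$, we have $|U_n-V_n|\le\zeta_n\le2|U_n-V_n|$. Between jumps $\zeta_n$ is Lipschitz, and its derivative agrees almost everywhere with that of a function attaining the maximum. We claim that
\begin{equation}\label{zeta}
\zeta_n'\le C_0(\zeta_{n-1}+\zeta_n+\zeta_{n+1}).
\end{equation}
If the first function attains the maximum, then $|U_n|\le4$. The cubic term is Lipschitz on this ball, which gives (\ref{zeta}). If the second function attains it, then $2|U_n|-3\ge|U_n|-1$, so $|U_n|\ge2$ and $\zeta_n\ge1$. The cubic term does not change $|U_n|$, hence $|U_n|'\le C(|U_{n-1}|+|U_n|+|U_{n+1}|)$. Now (\ref{zeta}) follows from $|U_m|\le\zeta_m+1\le\zeta_m+\zeta_n$.

Let $\mathcal K$ be the convolution operator on the right of (\ref{zeta}). It preserves positivity and is bounded on $\ell^\infty$. A jump increases $\zeta_n$ by at most $|J_{j,n}|$, and $\zeta(0)\le2|J_0|$. Iterating the integral form of (\ref{zeta}), we get
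$$
\zeta(\tau)\le2\sum_{\tau_j\le\tau}e^{(\tau-\tau_j)\mathcal K}|J_j|.
$$
The kernel $K_\tau\ge0$ of $e^{\tau\mathcal K}$ satisfies $\sum_nK_\tau(n)e^{\pm n}=e^{\kappa\tau}$ with $\kappa=C_0(1+2\cosh1)$. Thus $K_\tau(n)\le e^{\kappa\tau-|n|}$.
\end{proof}

We can now bound solutions of any size.

\begin{theorem}\label{thm-upper}
For every $\Omega\in\mathbb R$ and $R>0$, there is $C_R>0$ such that every solution of (\ref{dNLS}) with $\|U(0)\|\le R$ satisfies
$$
\|U(\tau)\|\le C_R\,G(\tau),\qquad\tau\ge0.
$$
\end{theorem}

\begin{proof}
We have $|H|\le C(R^2+R^4)$. The case $\Omega>2\gamma+4\epsilon$ is (K2), and three cases remain.

\medskip\noindent{\em Case 1: $0\le\Omega\le2\gamma+4\epsilon$.} If $d=0$, the bound follows from (\ref{balance}). Otherwise $d=\Omega-4\epsilon>0$. Put $M=\|U\|^2$ and $Y=\|p\|^2-\|q\|^2$. From $H\ge Q\ge dM-2\gamma Y$ we deduce
$$
4\gamma^2Y^2\ge d^2M^2-2d|H|M,
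$$
by squaring if $dM\ge|H|$ and trivially otherwise. Since $4\langle p,q\rangle^2+Y^2\le M^2$, equation (\ref{balance}) gives
$$
(M')^2\le16\gamma^2(M^2-Y^2)\le4(\lambda^2M^2+2d|H|M).
$$
Hence $\|U\|'\le\lambda\|U\|+(2d|H|)^{1/2}$. Integration proves the claim, also at the endpoint $\lambda=0$.

\medskip\noindent{\em Case 2: $-2\gamma<\Omega<0$.} Here $d=|\Omega|$. The quadratic form
$$
W(V):=\lambda^2\|V\|^2-dQ(V)=4\gamma^2\|s\|^2+2\gamma(2\gamma+d)\|p\|^2+2\gamma(2\gamma-d)\|q\|^2+d\epsilon\|\nabla V\|^2
$$
is equivalent to $\|V\|^2$ and is at least $4\gamma\lambda\|p\|\|q\|$. Its derivative along the linearized flow is $8\gamma\lambda^2\langle p,q\rangle\le2\lambda W$. Along (\ref{dNLS}), therefore,
\begin{equation}\label{W}
W'\le(2\lambda+C\|V\|_\infty^2)\,W.
\end{equation}
Define the truncation $(\Pi_\delta V)_n=V_n\min\{1,\delta/|V_n|\}$. It does not increase the on-site terms of $W$. It does not increase the gradient term either, because projection onto a ball of $\mathbb C^2$ is $1$-Lipschitz. Thus $W(\Pi_\delta V)\le W(V)$.

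By (\ref{balance}), it suffices to estimate $\|U(T)\|$ for integers $T\ge1$. By local theory in $\ell^\infty$, there is $\eta>0$ such that $\|V(0)\|_\infty\le\delta\le\eta$ implies $\|V(\tau)\|_\infty\le C\delta\le1$ on $[0,1]$. Let $V$ solve (\ref{dNLS}) between integer times, with $V(0-)=U(0)$ and
$$
V(j)=\Pi_{\delta_j}V(j-),\qquad\delta_j=\frac{\eta}{T-j},\qquad j=0,\dots,T-1.
$$
The sum $\sum_j\delta_j^2$ is bounded independently of $T$, so (\ref{W}) yields $\|V(\tau)\|\le CRe^{\lambda\tau}$ on $[0,T]$. The jump $J_j=V(j)-V(j-)$ has norm at most $CRe^{\lambda j}$. By Chebyshev's inequality, it is supported on at most $CR^2e^{2\lambda j}(T-j)^2$ sites.

Let $S$ consist of the sites that lie within distance $(\kappa+1)(T-j)$ of the support of $J_j$ for some $j$. Then
$$
\#S\le CR^2\sum_{j<T}e^{2\lambda j}(T-j)^3\le CR^2e^{2\lambda T}.
$$
Outside $S$, estimate (\ref{cone}) and Young's inequality give
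$$
\|U(T)-V(T)\|_{\ell^2(\Z\setminus S)}\le C\sum_{j<T}e^{-(T-j)}\|J_j\|\le CRe^{\lambda T}.
$$
Lemma \ref{lem-count} now yields $\|U(T)\|^2\le C(R^2e^{2\lambda T}+|H|)$.

\medskip\noindent{\em Case 3: $\Omega\le-2\gamma$.} Let $T\ge1$ and take $\delta,\Gamma$ from Lemma \ref{lem-small}. Partition $\Z$ into intervals $I$ of $\lceil\kappa T\rceil$ sites, and let $I^*$ be the union of $I$ and its two neighbors. Let $S$ be the union of those $I$ for which $\sum_{n\in I^*}|U_n(0)|^2>\delta$. There are at most $3R^2/\delta$ of them.

For any other $I$, let $V^I$ be the solution whose datum equals $U(0)$ on $I^*$ and vanishes elsewhere. Lemmas \ref{lem-small} and \ref{lem-cone} give
$$
|U_n(T)|\le|V_n^I(T)|+2\sum_{|m-n|\ge\kappa T}e^{\kappa T-|n-m|}|U_m(0)|,\qquad n\in I.
$$
Since $\sum_I\|V^I(T)\|^2\le3\Gamma^2R^2$, we conclude that
\begin{equation}\label{blocks}
\#S\le CR^2T/\delta,\qquad\sum_{n\notin S}|U_n(T)|^2\le CR^2(1+\Gamma^2).
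\end{equation}
By Lemma \ref{lem-count}, $\|U(T)\|^2\le C_RT$ if $\Omega<-2\gamma$, and $\|U(T)\|^2\le C_RT^4$ if $\Omega=-2\gamma$.
\end{proof}

Individual amplitudes grow much more slowly. The next lemma adapts the local energy argument of \cite{DSS} to the driven system.

\begin{lemma}\label{lem-sup}
For every $\Omega$, if $\|U(0)\|\le R$, then $\|U(\tau)\|_\infty\le C_R(1+\tau)^{1/4}$.
\end{lemma}

\begin{proof}
Let $h_n$ be the $n$-th summand of $H$ in (\ref{energy}). Differentiation gives $h_n'=j_n-j_{n+1}$, where $j_n=2\epsilon\,{\rm Re}\,(\bar U_n-\bar U_{n-1})\cdot U_n'$. For $T\ge1$ and $m\in\Z$, put $\rho_n=e^{-|n-m|/T}$. If $C_1$ is a large constant, then $F=\sum\rho_n(h_n+C_1)$ is comparable to $\sum\rho_n(1+|U_n|^4)$. Summation by parts gives $|F'|\le CF/T$. Hence $|U_m(\tau)|^4\le CF(0)\le C_RT$ on $[0,T]$.
\end{proof}

\section{Destabilization of the chain}

Growing solutions are obtained by inserting long pieces of the solutions from Lemma \ref{lem-ref} into the datum.

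\begin{lemma}\label{lem-insert}
Let $V$ and $\alpha$ be as in Lemma \ref{lem-ref}, and let $\tau$ be a time at which (\ref{ref}) holds. Suppose that $U(0)\in\ell^2$ satisfies $\|U(0)\|_\infty\le R$ and agrees with $V(0)$ on an interval of $N\ge4r$ sites, where
$$
r=\kappa\tau+|\log(\alpha G(\tau))|+C_R
$$
and $C_R$ is sufficiently large. Then $\|U(\tau)\|\ge c\sqrt N\,\alpha\,G(\tau)$, with $c$ independent of $R$.
\end{lemma}

\begin{proof}
At distance at least $r$ from the complement of the interval, Lemma \ref{lem-cone} gives $|U_n(\tau)-V_n(\tau)|\le C(R+1)e^{\kappa\tau-r}$. For large $C_R$, this is at most a quarter of the right side of (\ref{ref}). So $U(\tau)$ satisfies (\ref{ref}), with half the constant, on at least $N/8$ disjoint pairs of sites.
\end{proof}

The following theorem shows that Theorem \ref{thm-upper} is optimal, both on balls and for individual solutions.

\begin{theorem}\label{thm-lower}
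Let $g$ be a positive function with $g(\tau)=o(G(\tau))$ as $\tau\to\infty$.
\begin{itemize}
\item[(a)] For every $\Omega\ge-2\gamma$ and $R>0$,
$$
c_R\,G(\tau)\le\sup_{\|U(0)\|\le R}\|U(\tau)\|\le C_R\,G(\tau),\qquad\tau\ge0.
$$
\item[(b)] If $-2\gamma\le\Omega\le2\gamma+4\epsilon$, then $\limsup_{\tau\to\infty}\|U(\tau)\|/g(\tau)=\infty$ for a dense $G_\delta$ set of data in $\ell^2$.
\item[(c)] If $-2\gamma<\Omega<2\gamma+4\epsilon$, then for a dense set of data in $\ell^2$ we have $\|U(\tau)\|\ge g(\tau)$ for all large $\tau$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $-2\gamma\le\Omega\le2\gamma+4\epsilon$, let $U^*$ be finitely supported, and let $\delta>0$. Add to $U^*$ the restriction of $V(0)$ to an interval of $N=\lfloor\delta^2/\alpha^2\rfloor$ sites disjoint from its support. This perturbation has norm at most $\delta$. As $T\to\infty$, we have $N\ge c\delta^2T^4$ and $r=O(T)$. Hence Lemma \ref{lem-insert} gives
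\begin{equation}\label{inflate}
\|U(T)\|\ge c\,\delta\,G(T)\qquad\mbox{for all large }T.
\end{equation}

For (a), take $U^*=0$ and $\delta=R$. Synchronized solutions show that the supremum is always at least $R$, which covers bounded times and the case $\Omega>2\gamma+4\epsilon$. The upper bound is Theorem \ref{thm-upper}.

For (b), let $O_m$ be the set of data such that $\|U(\tau)\|>mg(\tau)$ for some $\tau>m$. It is open by (K1) and dense by (\ref{inflate}). Baire's theorem applies to $\bigcap_{m\ge1}O_m$.

For (c), put $\delta_m=2^{-m}\delta$. Add to $U^*$ one piece for each $m\ge1$, on disjoint intervals, with $(\delta,T)$ replaced by $(\delta_m,T_m)$. The total perturbation has norm at most $\delta$. If each $T_m$ is large enough, Lemma \ref{lem-insert} gives $\|U(\tau)\|\ge c\delta_me^{\lambda\tau}$ on $[0,T_m]$. We may also choose $T_m$ increasing to infinity so fast that $g(\tau)\le c\delta_{m+1}e^{\lambda\tau}$ for $\tau\ge T_m$. Then $\|U(\tau)\|\ge g(\tau)$ on every interval $[T_m,T_{m+1}]$.
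\end{proof}

Exponential growth is fed by the tails of the datum. For localized data, the sharp order is much smaller. Let $\ell^2_a$ be the space with the norm $\|e^{a|n|}U_n\|$.

\begin{theorem}\label{thm-local}
For every $\Omega$, $a>0$ and $U(0)\in\ell^2_a$, we have $\|U(\tau)\|^2=O(\tau)$ as $\tau\to\infty$. If $-2\gamma<\Omega<2\gamma+4\epsilon$ and $a<\lambda/(8\kappa)$, then
$$
0<\limsup_{\tau\to\infty}\frac{\|U(\tau)\|^2}{\tau}<\infty
$$
for all data in a dense $G_\delta$ subset of $\ell^2_a$.
\end{theorem}

\begin{proof}
Let $b=\min\{a,\frac12\}$. Lemma \ref{lem-cone} with $V=0$ gives $|U_n(\tau)|\le Ce^{\kappa\tau-b|n|}$, where $C$ depends on the datum. Lemma \ref{lem-count} with $S=\{|n|\le\kappa\tau/b\}$ proves the upper bound.

For the lower bound, add to a finitely supported $U^*$ the restriction of $V(0)$ to the first $N=\lfloor\lambda T/(2a)\rfloor$ sites to the right of its support. The $\ell^2_a$ norm of this perturbation is $O(\alpha e^{aN})=O(e^{-\lambda T/2})$. At $\tau=T$ we have $r=\kappa T+O(1)$, so $N\ge4r$ for large $T$. Lemma \ref{lem-insert} gives $\|U(T)\|^2>cT$, with $c$ independent of $U^*$. Thus, for each $m$, the data with $\|U(\tau)\|^2>c\tau$ for some $\tau>m$ form an open dense subset of $\ell^2_a$, and Baire's theorem applies.
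\end{proof}

The simulations in \cite{DNPP} start from a single excited pair. For such data, the maximal norm tends to infinity as the initial amplitude tends to zero.

\begin{theorem}\label{thm-site}
Let $-2\gamma<\Omega<2\gamma+4\epsilon$, and let $\Phi$ be supported at $n=0$ with $A_0\ne B_0$. The solutions with $U(0)=\delta\Phi$ satisfy $\sup_{\tau\ge0}\|U(\tau)\|\to\infty$ as $\delta\to0^+$.
\end{theorem}

\begin{proof}
Let $Z$ be the linearized solution with $Z(0)=\Phi$, and let $I$ be the set of $\theta$ for which $\nu$ is real and $\nu>\lambda/2$. By (\ref{exp}), $|\hat Z|=O(e^{\lambda\tau/2})$ outside $I$ and $|\hat Z|=w(\theta)e^{\nu\tau}+O(1)$ on $I$. Here $w$ is the size of the unstable component of $(p_0,q_0)\ne0$. It is bounded, and it can vanish only if $(2\gamma+k)q_0^2=(2\gamma-k)p_0^2$, hence only at finitely many points.

It follows that $\|Z(\tau)\|^2$ is comparable to $\int_Iw^2e^{2\nu\tau}d\theta$, which grows faster than $e^{2(\lambda-\sigma)\tau}$ for every $\sigma>0$. With constants now depending on $\Phi$, we obtain
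\begin{equation}\label{Z}
\|Z(\tau')\|\le Ce^{-\lambda(\tau-\tau')/2}\|Z(\tau)\|,\qquad0\le\tau'\le\tau.
\end{equation}
For small $\sigma$, Fourier inversion gives $\|Z\|_\infty\le|\{\nu>\lambda-\sigma\}|^{1/2}\|Z\|+Ce^{(\lambda-\sigma)\tau}$. The measure tends to zero with $\sigma$, so $\beta(\tau):=\|Z\|_\infty/\|Z\|\to0$ as $\tau\to\infty$.

Fix $R>0$, put $f=\delta\|Z\|$, and let $T$ be the first time at which $f=2R$. Let $0<\eta\le\frac12$. As long as $\|U-\delta Z\|\le\eta f$, the cubic term has $\ell^2$ norm at most $\|U\|_\infty^2\|U\|\le2(\beta+\eta)^2f^3$. Duhamel's formula with (\ref{linear}) and (\ref{Z}) then gives, for $\tau\le T$,
$$
\|U(\tau)-\delta Z(\tau)\|\le Cf(\tau)\left[\eta^2R^2+f(\tau)^2\int_0^\tau e^{-\lambda(\tau-\tau')/2}\beta(\tau')^2d\tau'\right].
$$
Choose $\eta$ with $C\eta R^2\le\frac14$. The integral tends to zero as $\tau\to\infty$, while $f\le2R$ on $[0,T]$ and $f=O(\delta)$ on bounded intervals. So the second term in brackets tends to zero with $\delta$, uniformly on $[0,T]$. For small $\delta$ the right side is at most $\eta f/2$. By continuity the estimate holds up to time $T$, and $\|U(T)\|\ge R$.
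\end{proof}

\section{Growth in Newton's equations}

Exponential growth is not an artifact of the dNLS reduction. System (\ref{Newton}) is globally well posed for $X=(x,y,\dot x,\dot y)\in\ell^2$, since its vector field is globally Lipschitz. In its linearization at zero, $x+y$ stays bounded, and the Fourier transform of $x-y$ solves Hill's equation
\begin{equation}\label{Hill}
\ddot w+\big(1+b_\theta(t)\big)w=0,\qquad b_\theta(t):=4\epsilon\mu^2\sin^2(\theta/2)+2D(t).
\end{equation}
Let $\Lambda\ge0$ be the largest real part of its Floquet exponents over all $\theta$. First-order averaging turns (\ref{Hill}) into the system with generator $\frac12\mu^2L(\theta)$. Thus $\Lambda=\frac12\mu^2\lambda+o(\mu^2)$ is positive for small $\mu$ if $-2\gamma<\Omega<2\gamma+4\epsilon$.

There is no conserved energy, so Lemma \ref{lem-count} is unavailable. We use instead the boundedness of the sine and Borg's criterion \cite{Borg}: if $b\not\equiv0$ is continuous with period $t_0$, $\int_0^{t_0}b\ge0$ and $t_0\int_0^{t_0}|b|<4$, then all solutions of $\ddot w+bw=0$ are bounded.

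\begin{theorem}\label{thm-Newton}
Assume $0<\pi^2(\epsilon+\gamma)\mu^2<\omega^2$. Every $\ell^2$ solution of (\ref{Newton}) satisfies
$$
\limsup_{t\to\infty}\frac1t\log\|X(t)\|\le\Lambda.
$$
If $\Lambda>0$, equality holds for all data in a dense $G_\delta$ subset of $\ell^2$.
\end{theorem}

\begin{proof}
Fix $\sigma>0$ and put $\Lambda'=\Lambda+\sigma$. Constants may now depend on $\sigma$, $\mu$ and the datum. The monodromy matrices of (\ref{Hill}) form a compact family of $2\times2$ matrices. By Schur triangularization, the linearized propagator from $t'$ to $t\ge t'$ has norm at most $Ce^{\Lambda'(t-t')}$ on $\ell^2$. Since $|\sin x-x|\le|x|^3$, Duhamel's formula and continuity show that data of norm at most $ce^{-\Lambda'T}$ are amplified by at most $Ce^{\Lambda't}$ for $t\le T$.

Inequality (\ref{zeta}) holds directly for the modulus of the difference of any two solutions, because the sine is Lipschitz. So does (\ref{cone}). The argument leading to (\ref{blocks}) therefore applies with $\delta=ce^{-2\Lambda'T}$ and $\Gamma=Ce^{\Lambda'T}$. Using $|\sin x|\le1$ on $S$ and $|\sin x|\le|x|$ elsewhere, we find
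\begin{equation}\label{sine}
\|\sin x(T)\|+\|\sin y(T)\|\le C(1+T)^{1/2}e^{\Lambda'T}.
\end{equation}

Now regard the sines in (\ref{Newton}) as a forcing. In the remaining linear system, $x+y$ grows at most linearly, and the Fourier transform of $x-y$ solves $\ddot w+b_\theta w=0$. Our assumption puts every $b_\theta$ within Borg's criterion, with $t_0=\pi/\omega$. As above, the propagator of this system has norm at most $Ce^{\sigma(t-t')}$. Duhamel's formula and (\ref{sine}) give $\|X(T)\|\le Ce^{(\Lambda+2\sigma)T}$, which proves the upper bound.

If $T$ is a multiple of $\pi/\omega$, the linearized propagator has norm at least $e^{\Lambda T}$. Hence there is a finitely supported unit vector $\Phi$ such that, for all small $\beta>0$, the nonlinear solution with datum $\beta\Phi$ has norm greater than $\frac12\beta e^{\Lambda T}$ at time $T$. Given $\delta>0$, fix such a $\beta\le\delta$ and add $\lfloor\delta^2/\beta^2\rfloor$ translates of $\beta\Phi$ to any finitely supported datum. By (\ref{cone}), the solution near each translate converges to the corresponding single solution as all separations tend to infinity. So a perturbation of norm at most $\delta$ achieves $\|X(T)\|\ge\frac14\delta e^{\Lambda T}$. For each $m$, the data with $\|X(t)\|>e^{(\Lambda-1/m)t}$ for some $t>m$ thus form an open dense set, and Baire's theorem completes the proof.
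\end{proof}

\section{Conclusion}

We have found the exact order of the maximal $\ell^2$ growth in the driven dNLS chain for every $\Omega\ge-2\gamma$. In this range, all solutions are bounded if and only if $\Omega>2\gamma+4\epsilon$. Inside the instability interval, generic solutions are unbounded, and the divergence conjectured in \cite{DNPP} holds for a dense set of data. By Lemma \ref{lem-sup}, exponential growth comes from the number of excited pendula rather than from their amplitudes. It persists in Newton's equations.

Three questions raised by the simulations in \cite{DNPP} are not settled here. The first is divergence for a fixed single-site datum: Theorem \ref{thm-local} bounds its norm by $O(\tau^{1/2})$, while Theorem \ref{thm-site} only excludes a bound that is uniform in the amplitude. The second is whether unbounded solutions exist for $\Omega<-2\gamma$, where we have proved only the upper bound $O(\tau^{1/2})$. The third is whether the $\ell^\infty$ norm always remains bounded.

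\end{document}
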